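\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\al}{\mathfrak{a}}
\newcommand{\be}{\mathfrak{b}}
\newcommand{\ga}{\mathfrak{c}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\oin}{\mathrm{in}}
\newcommand{\oout}{\mathrm{out}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Arc representations and flips]{Arc representations on triangulated surfaces:\\ a uniform proof of flip $\leftrightarrow$ mutation compatibility}
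\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labardini-Fragoso attached a representation of a quiver with potential to an arc and a triangulation of a marked surface, and showed by a case analysis that flips act on these representations as mutations. We give a short proof with no list of configurations. The representation is the unique solution of a fixed-point system, and a flip does not change the system induced on the arcs it leaves in place. Our representation equals the original one whenever the latter satisfies the Jacobian relations, and repairs it in a degenerate situation where it does not.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the main theorem of \cite{LF2}. That paper associates a decorated representation $\cM(\tau,i)$ of the quiver with potential (QP) $(Q(\tau),S(\tau))$ of \cite{LF1} to every arc $i$ and every ideal triangulation $\tau$ without self-folded triangles. It is obtained from the string representation of $i$ by adding correction terms, called detours. Theorem 6.5 of \cite{LF2} asserts that if $\sigma$ is the flip of $\tau$ at $j$, and has no self-folded triangles either, then the mutation $\mu_j(\cM(\tau,i))$ is right-equivalent to $\cM(\sigma,i)$. The proof there lists the ways in which $i$ and its detours can look near $j$ and carries out five matrix computations. The other configurations, and possible coincidences among the vertices of the flipped quadrilateral, are left to the reader.

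Here we prove the theorem for all arcs and all surfaces allowed in \cite{LF2}, over any field, without computing a single mutation. We multiply the puncture terms of the potential by a variable $z$ and define the representation by a system of equations that can be solved uniquely by iteration. Three observations then do the work.
\begin{enumerate}
\item Eliminating the diagonal of a quadrilateral from the system gives the same equations for both diagonals. So $\tau$ and $\sigma$ give the same maps on their common arcs.
\item The mutation at $j$ is characterized by two exact sequences. Exactness is evident at $z=0$, and a grading carries it to $z=1$.
\item For a loop cutting out a once-punctured monogon, the truncated representation of \cite{LF2} is a direct summand of the representation of the whole loop. So such loops need no separate flip analysis.
\end{enumerate}

The definition in \cite{LF2} needs a small repair, because its matrices can violate the Jacobian relations when an arc of $\tau$ joins punctures of valencies $2$ and $3$ (Example \ref{ex}). Whenever they do satisfy the relations, they coincide with ours (Proposition \ref{prop:compare}). Thus Theorem \ref{thm:main} contains \cite[Theorem 6.5]{LF2} in every case in which that statement makes sense, and supplies a corrected statement in the remaining ones.

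The paper is arranged as follows. Sections \ref{sec:back} and \ref{sec:qp} fix notation for mutations and for the QP of a triangulation. Section \ref{sec:def} defines the representations, Section \ref{sec:jac} checks the Jacobian relations, and Section \ref{sec:flip} proves the theorem. Section \ref{sec:detours}, on which the proof does not depend, compares the two definitions. We use the general theory of \cite{DWZ}, but no result of \cite{LF1} or \cite{LF2}.

Some comments on earlier work are in order. String representations of arcs go back to \cite{CCS} and \cite{ABCP}. The idea of correcting them around punctures is Labardini-Fragoso's, and our system is a closed form of his recursion with some terms added. Qiu and Zhou \cite{QZ} treat, case by case, the mutations between a special class of triangulations with skewed-gentle Jacobian algebras. Dom\'inguez \cite{Dom} extends detours to tagged arcs and leaves compatibility with mutation as a conjecture; we do not address that extension. Geiss, Labardini-Fragoso and Wilson \cite{GLW} match laminations with components of representation varieties, without giving matrices for general triangulations.

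Several of our tools have precedents. Lemma \ref{lem:recognize} is implicit in the proof of \cite[Theorem 10.13]{DWZ}, and Lemma \ref{lem:qp} is a uniform version of a computation in \cite{LF1}. Viewing these Jacobian algebras as deformations of (skewed-)gentle ones is a technique of \cite{GLS}. Observation (1) is close in spirit to Demonet's algebras of partial triangulations \cite{Dem}. Observation (3) mirrors the fact that the lambda length of such a loop is the product of those of the plain and the notched arc inside it \cite{FT}.

\section{Background on QP-representations and their mutations}\label{sec:back}

We work over a field $K$, compose paths as functions, and follow the terminology of \cite{DWZ}. A \emph{decorated representation} $\cM=(Q,S,M,V)$ consists of a QP $(Q,S)$, a finite-dimensional nilpotent representation $M$ of $Q$ annihilated by the cyclic derivatives of $S$, and finite-dimensional vector spaces $V_j$ indexed by the vertices. Up to right-equivalence, $(Q,S)$ is the direct sum of a reduced QP and a trivial one. Discarding the trivial summand, whose arrows act as zero, gives the \emph{reduced part} $\cM_\red$. Its right-equivalence class depends only on that of $\cM$ \cite[Theorem 4.6 and Proposition 10.5]{DWZ}.

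Let $j$ be a vertex lying on no $2$-cycle. The premutation of $(Q,S)$ has a new arrow $[ba]$ for each path $ba$ through $j$, the arrows at $j$ are reversed, and the potential is $\widetilde S=[S]+\sum[ba]a^*b^*$. Put $M_\oin=\bigoplus_{h(a)=j}M_{t(a)}$ and $M_\oout=\bigoplus_{t(b)=j}M_{h(b)}$. The arrows at $j$ and the derivatives $\partial_{[ba]}[S]$ give maps
\[
M_\oin\xrightarrow{\ \al\ }M_j\xrightarrow{\ \be\ }M_\oout\xrightarrow{\ \ga\ }M_\oin,\qquad \ga\be=0,\quad \al\ga=0.
\]
In the premutation $\widetilde\mu_j(\cM)$, the arrow $[ba]$ acts as $M_bM_a$, and the data at $j$ become
\[
\overline M_j=\frac{\ker\ga}{\im\be}\oplus\im\ga\oplus\frac{\ker\al}{\im\ga}\oplus V_j,\qquad
\overline V_j=\frac{\ker\be}{\ker\be\cap\im\al}.
\]
The arrows $b^*$ act by $\overline\al=(-\pi,-\ga,0,0)^\tr\colon M_\oout\to\overline M_j$, where $\pi$ extends the projection $\ker\ga\to\ker\ga/\im\be$. The arrows $a^*$ act by $\overline\be=(0,\iota,\mathfrak s,0)\colon\overline M_j\to M_\oin$, where $\iota$ is the inclusion and $\mathfrak s$ is a section of $\ker\al\to\ker\al/\im\ga$. Everything else is unchanged.

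The result is a decorated representation whose right-equivalence class depends only on that of $\cM$ \cite[Propositions 10.7, 10.9 and 10.10]{DWZ}. Its reduced part is the \emph{mutation} $\mu_j(\cM)$. The trivial summand of $(Q,S)$ has no arrow at $j$, so premutation merely carries it along. Hence $\mu_j(\cM_\red)$ is right-equivalent to $\mu_j(\cM)$, and we may work with unreduced QPs.

\begin{lemma}\label{lem:recognize}
Let $M_\oout\xrightarrow{\al'}N\xrightarrow{\be'}M_\oin$ be linear maps with
\[
\be'\al'=-\ga,\qquad \ker\al'=\im\be,\qquad \im\be'=\ker\al,\qquad \dim\frac{\ker\be'}{\ker\be'\cap\im\al'}=\dim V_j.
\]
Then some isomorphism $\overline M_j\to N$ carries $\overline\al,\overline\be$ to $\al',\be'$.
\end{lemma}

\begin{proof}
The maps $\overline\al,\overline\be$ satisfy the four conditions, so it suffices to see that these determine $(N,\al',\be')$. Fix a complement $Z$ of $\im\ga$ in $\ker\al$ and lift it through $\be'$. Let $V'$ be a complement of $\ker\be'\cap\im\al'$ in $\ker\be'$. Then $N=\im\al'\oplus Z\oplus V'$ and $\im\al'\cong M_\oout/\im\be$. On the three summands, $\be'$ is $-\ga$, the inclusion, and zero.
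\end{proof}

\section{The QP of a triangulation}\label{sec:qp}

Fix a connected oriented marked surface $\Sigma$ as in \cite{FST}, possibly closed, and a scalar $x_p\in K^\times$ for each puncture $p$. As in \cite{LF2}, spheres with fewer than five punctures are excluded. \emph{Triangulation} will always mean ideal triangulation without self-folded triangles.

We regard a corner $\gamma$ of a triangle of $\tau$ as going from one side $t(\gamma)$ to the clockwise next side $h(\gamma)$. Let $f\gamma$ be the next corner of the same triangle. If $h(\gamma)$ is an arc, let $g\gamma$ be the corner starting at $h(\gamma)$ in the other triangle; it is the next corner counterclockwise around the vertex of $\gamma$. If that vertex is a puncture $p$ with $l=\val p$ corners, then $l\ge2$, and we write
\[
P_\gamma=(g^{l-1}\gamma)\cdots(g^2\gamma)(g\gamma)\colon h(\gamma)\to t(\gamma)
\]
for the rest of the way around $p$.

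The quiver $\hQ(\tau)$ has the arcs of $\tau$ as vertices and the corners between two arcs as arrows. The potential $\hS(\tau)$ is the sum of one cycle $(f^2\gamma)(f\gamma)\gamma$ for each interior triangle and one term $x_pP_\gamma\gamma$ for each puncture $p$. By definition, $(Q(\tau),S(\tau))$ is the reduced part of $(\hQ(\tau),\hS(\tau))$. We have
\begin{equation}\label{eq:partial}
\partial_\gamma\hS(\tau)=(f^2\gamma)(f\gamma)+x_pP_\gamma .
\end{equation}
The first term is absent if the triangle has a boundary side, and the second if the vertex $p$ of $\gamma$ is on the boundary.

Suppose that flipping $j\in\tau$ to $j'$ gives a triangulation $\sigma$. Number the sides of the quadrilateral around $j$ clockwise as $s_k$, $k\in\mathbb Z/4$. Let $v_k$ be the vertex between $s_k$ and $s_{k+1}$, and let $d_k$ be the diagonal avoiding $v_k$, with $d_0=d_2=j$ and $d_1=d_3=j'$. The triangle with sides $s_k,s_{k+1},d_k$ belongs to $\tau$ for even $k$ and to $\sigma$ for odd $k$. Its corners are
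\[
c_k\colon s_k\to s_{k+1},\qquad a_{k+1}\colon s_{k+1}\to d_k,\qquad b_k\colon d_k\to s_k .
\]
\[
\tau\colon\ \vcenter{\xymatrix@R=1.3pc{s_0\ar[rr]^{c_0}&&s_1\ar[dl]^{a_1}\\&j\ar[ul]^{b_0}\ar[dr]^{b_2}&\\s_3\ar[ur]^{a_3}&&s_2\ar[ll]^{c_2}}}
\qquad\qquad
\sigma\colon\ \vcenter{\xymatrix@R=1.3pc{s_0\ar[dr]^{a_0}&&s_1\ar[dd]^{c_1}\\&j'\ar[ur]^{b_1}\ar[dl]^{b_3}&\\s_3\ar[uu]^{c_3}&&s_2\ar[ul]^{a_2}}}
\]
The shift $k\mapsto k+1$ exchanges $\tau$ and $\sigma$. The angle at $v_k$ is $c_k$ in one triangulation and $b_{k+1}a_k$ in the other. The \emph{corners of $\tau\cap\sigma$} are these four angles and the corners outside the quadrilateral.

Vertices of the quadrilateral may coincide in $\Sigma$, and so may opposite sides. Adjacent sides cannot, as there are no self-folded triangles, so $j$ lies on no $2$-cycle. If a side is a boundary segment, the arrows at it are omitted from all formulas.

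In the premutation of $\hQ(\tau)$ at $j$, rename the vertex $j$ as $j'$, and put
\begin{equation}\label{eq:rename}
\begin{gathered}
b_0^*=-a_0,\qquad b_2^*=a_2,\qquad a_1^*=b_1,\qquad a_3^*=-b_3,\\
[b_2a_1]=c_1,\qquad [b_0a_3]=c_3,\qquad [b_0a_1]=u_0,\qquad [b_2a_3]=u_2 .
\end{gathered}
\end{equation}
The result is $\hQ(\sigma)$ with the extra arrows $c_0,c_2,u_0,u_2$.

\begin{lemma}\label{lem:qp}
The premutation $\widetilde S$ of $\hS(\tau)$ is right-equivalent to $\hS(\sigma)+u_0c_0+u_2c_2$ by an automorphism fixing every arrow of $\hQ(\sigma)$.
\end{lemma}

\begin{proof}
Let $W(C_0,C_1,C_2,C_3)$ be the sum of the puncture terms and of the triangles outside the quadrilateral, with $C_k$ written for the angle at $v_k$. Up to cyclic equivalence,
\begin{align*}
\hS(\tau)&=c_0b_0a_1+c_2b_2a_3+W(c_0,b_2a_1,c_2,b_0a_3),\\
\hS(\sigma)&=c_1b_1a_2+c_3b_3a_0+W(b_1a_0,c_1,b_3a_2,c_3),\\
\widetilde S&=u_0(c_0-b_1a_0)+u_2(c_2-b_3a_2)+c_1b_1a_2+c_3b_3a_0+W(c_0,c_1,c_2,c_3).
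\end{align*}
The substitution $c_0\mapsto c_0+b_1a_0$, $c_2\mapsto c_2+b_3a_2$ turns $\widetilde S$ into $\hS(\sigma)+(u_0+w_0)c_0+(u_2+w_2)c_2$, where $w_0,w_2$ are combinations of nontrivial paths not involving $u_0,u_2$. Now substitute $u_k\mapsto u_k-w_k$.
\end{proof}

\section{Definition of arc representations}\label{sec:def}

Let $i$ be an arc in minimal position with respect to $\tau$. This position is unique up to isotopies preserving $\tau$. For $s\in\tau$, let $X_s$ be the vector space whose basis consists of the points where $i$ crosses $s$. Put $X_s=0$ for boundary segments, and $X=\bigoplus_{s\in\tau}X_s$. The coordinate function of a point $y$ is written $y^\vee$. If $i\in\tau$, then $X=0$.

If $i\notin\tau$, the crossing points divide $i$ into two \emph{terminal pieces}, each joining a side of a triangle to the opposite vertex, and some \emph{segments}, each cutting off a corner. A segment cutting off $\gamma$ is a \emph{$\gamma$-segment}; its \emph{tail} lies on $t(\gamma)$ and its \emph{head} on $h(\gamma)$. The corner $\gamma$ is \emph{cut} if such a segment exists. Let $m_\gamma\colon X_{t(\gamma)}\to X_{h(\gamma)}$ send the tail of each $\gamma$-segment to its head, and all other points to zero. The transpose $m_\gamma^\tr$ follows the segments backwards. A point cannot be both the head of a $\gamma$-segment and the tail of an $f\gamma$-segment, so $m_{f\gamma}m_\gamma=0$.

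Call a puncture $p$ \emph{surrounded} if exactly one of its corners is uncut. Denote this corner by $\gamma_p$, and put $\alpha_p=f\gamma_p$, $\beta_p=f^2\gamma_p$ and $P_p=P_{\gamma_p}$.

\begin{lemma}\label{lem:corners}
Every puncture has an uncut corner. If $p$ is surrounded, then every point on $h(\gamma_p)$ is the tail of an $\alpha_p$-segment, every point on $t(\gamma_p)$ is the head of a $\beta_p$-segment, and $\alpha_p,\beta_p$ are cut.
\end{lemma}

\begin{proof}
The innermost segment at a cut corner joins the points of its two sides that are nearest the vertex. If all corners at a puncture were cut, these segments would form a closed curve, which is impossible.

Let $p$ be surrounded. Both sides of $\gamma_p$ meet $i$, because the neighbouring corners at $p$ are cut. A terminal piece in the triangle of $\gamma_p$ starting on one of these sides would force every piece starting on the other to be a $\gamma_p$-segment. So there is no such piece, and the assertions follow.
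\end{proof}

\subsection{First case: $i$ does not cut out a once-punctured monogon}

Everything before Definition \ref{def:first} applies to all arcs. We look for maps $F_\gamma\colon X_{t(\gamma)}\to X_{h(\gamma)}$ with entries in $K[[z]]$ such that
\begin{equation}\label{eq:system}
\begin{aligned}
F_{\alpha_p}&=m_{\alpha_p}-z\,x_p\,m_{\beta_p}^\tr F_{P_p}&&\text{for each surrounded puncture $p$},\\
F_\gamma&=m_\gamma&&\text{for all other corners $\gamma$}.
\end{aligned}
\end{equation}
Here $F_P$ is the composite along a path $P$. We call the corners $\alpha_p$ \emph{modified}. Neither $\gamma_p$ nor $\beta_p$ is modified, since a modified corner is cut and follows an uncut one in its triangle.

Any system in which each unknown equals a constant plus $z$ times a polynomial in the unknowns has exactly one solution over $K[[z]]$, namely the $z$-adic limit of iteration from zero. This defines the maps $F_\gamma$. From \eqref{eq:system} and Lemma \ref{lem:corners} we read off:
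\begin{itemize}
\item[(A)] $F_\gamma$ kills every point that is not the tail of a $\gamma$-segment. In particular $F_\gamma=0$ if $\gamma$ is uncut.
\item[(B)] $F_\gamma-m_\gamma$ takes values in the span of the tails of $f\gamma$-segments. In particular $e^\vee F_\gamma=r^\vee$ for each $\gamma$-segment $r\to e$.
\end{itemize}

\begin{lemma}\label{lem:grading}
Every entry of every $F_\gamma$ is a scalar multiple of a power of $z$. If two corners $\gamma,\delta$ have the same head, or the same tail, then the rank of $(F_\gamma\ \ F_\delta)$, respectively of $\binom{F_\gamma}{F_\delta}$, is at least as large at $z=1$ as at $z=0$.
\end{lemma}

\begin{proof}
Consider the connected bipartite graph whose vertices are the triangles and the marked points, and whose edges are the corners. Any assignment of integers to its vertices, with equal totals on the two sides, arises by summing integer edge weights $w(\gamma)$ at each vertex. To see this, use a spanning tree and remove leaves one at a time.

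Let $\nu$ be the number of punctures. If $\Sigma$ has boundary, assign $1$ to the punctures, $-\nu$ to one boundary point and $0$ to everything else, and put $\kappa=1$. If $\Sigma$ is closed of genus $G$, it has $2\nu+4G-4$ triangles. Assign this number to each puncture and $\nu$ to each triangle, and put $\kappa=\nu+4G-4$, which is positive because of the excluded spheres. In both cases
\[
w(P_p)=w(\alpha_p)+w(\beta_p)+\kappa .
\]
Moving along $i$, choose integers $H(y)$ such that $H(e)-H(r)=w(\gamma)$ for every $\gamma$-segment $r\to e$. The following property is preserved by the iteration that solves \eqref{eq:system}:
\begin{equation}\label{eq:homog}
z^n\text{ occurs in }e^\vee F_\gamma r\quad\text{only if}\quad H(e)-H(r)=w(\gamma)+n\kappa .
\end{equation}
This gives the first assertion. In the two block matrices, the exponent $n$ is a function of the row plus a function of the column. So every minor is a scalar multiple of a power of $z$, and a minor that is nonzero at $z=0$ is constant.
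\end{proof}

Let $F(\tau,i)$ be the representation of $\hQ(\tau)$ on $X$ obtained by setting $z=1$.

\begin{defi}\label{def:first}
If $i$ is not a loop cutting out a once-punctured monogon, its \emph{arc representation} is $M(\tau,i)=F(\tau,i)$. In this case we put $U=0$ and $U'=X$.
\end{defi}

\subsection{Second case: $i$ cuts out a once-punctured monogon}

Let $p$ be the enclosed puncture, and let $i_0$ be the arc in the monogon from the base point to $p$. Put $i_0$ in minimal position, draw $i$ as the boundary of a thin neighbourhood of $i_0$, and traverse it clockwise around $p$. Each crossing $y$ of $i_0$ with $\tau$ gives two points of $i$: a point $y'$ on the way to $p$, and a point $y''$ on the way back. The remaining points $r_1,\dots,r_l$ are met while circling $p$, and we number them counterclockwise. Define
\[
U=\operatorname{span}\{y''\},\qquad U'=\operatorname{span}\{r_1,\dots,r_l,\ y''-z\,x_p\,y'\}.
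\]
At $z=1$ we have $X=U\oplus U'$. If $i_0\in\tau$, then $U=0$.

\begin{lemma}\label{lem:split}
Every $F_\gamma$ preserves $U$ and $U'$.
\end{lemma}

\begin{proof}
We may assume $i_0\notin\tau$. Then $p$ is surrounded, and $i_0$ arrives at $p$ through $\gamma_p$. Write $\alpha=\alpha_p$, $\beta=\beta_p$, and let $q$ be the last crossing of $i_0$ before $p$. The segments of $i$ are two copies of each segment of $i_0$, the segments $r_1\to\dots\to r_l$ along $P_p$, and two special ones: the $\alpha$-segment $r_1\to q''$ and the $\beta$-segment $q'\to r_l$.

Let $m^\circ_\gamma$ be $m_\gamma$ with the special segments omitted. These maps and their transposes preserve $U$ and $U'$, and so does $m_\beta$. The map $m_\alpha^\tr$ does not occur in \eqref{eq:system}, while $m_\alpha$ and $m_\beta^\tr$ occur only in the equation for $F_\alpha$. By (B) we have $r_l^\vee F_{P_p}=r_1^\vee$, so that equation can be rewritten as
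\[
F_\alpha=m^\circ_\alpha+(q''-z\,x_p\,q')\,r_1^\vee-z\,x_p\,(m_\beta^\circ)^\tr F_{P_p}.
\]
All coefficients of the system now preserve $U$ and $U'$. Hence so does its solution by iteration.
\end{proof}

\begin{defi}
The \emph{arc representation} of such a loop is $M(\tau,i)=F(\tau,i)/U$.
\end{defi}

In both cases, $M(\tau,i)$ is isomorphic to the direct summand $U'$ of $F(\tau,i)$.

\section{The Jacobian relations}\label{sec:jac}

For a corner $\gamma$ at a puncture $p$, put $\Pi_\gamma=z\,x_pF_{P_\gamma}$. At a boundary point, put $\Pi_\gamma=0$.

\begin{prop}\label{prop:jac}
For every corner $\gamma$, with $\alpha=f\gamma$ and $\beta=f^2\gamma$, we have
\begin{equation}\label{eq:triangle}
F_\alpha=m_\alpha-m_\beta^\tr\Pi_\gamma,\qquad F_\beta F_\alpha=-\Pi_\gamma .
\end{equation}
Moreover, $F(\tau,i)$ is nilpotent.
\end{prop}

\begin{proof}
If $\gamma=\gamma_p$, the first identity is \eqref{eq:system}. Multiplying it by $F_\beta=m_\beta$ gives the second, since $m_\beta m_\beta^\tr=1$ by Lemma \ref{lem:corners}.

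Otherwise $F_\alpha=m_\alpha$. Also $\Pi_\gamma=0$, because either the vertex is on the boundary or $P_\gamma$ contains an uncut corner. Finally $F_\beta m_\alpha=0$ by (A).

For nilpotency, draw an edge $r\to e$ labelled $\gamma$ for each nonzero entry $e^\vee F_\gamma r$, and let its degree be the exponent of $z$ in that entry. It suffices to show that this graph has no closed walk. Suppose there is one, and take one of least total degree. If every label $\gamma$ in it were followed by $g\gamma$, the walk would go all the way around a puncture and use an uncut corner, contrary to (A). So it contains consecutive edges $r\to e\to y$ labelled $\alpha$ and $\beta=f\alpha$.

By (A), $e$ is the tail of a $\beta$-segment. So $r\to e$ is not a segment, and $\alpha=\alpha_p$ for some $p$. Then $F_\beta=m_\beta$, and \eqref{eq:triangle} gives $e^\vee F_\alpha r=-z\,x_p\,y^\vee F_{P_p}r$. We can therefore replace the two edges by a walk along $P_p$ of smaller degree, a contradiction.
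\end{proof}

By \eqref{eq:partial}, $F(\tau,i)$ and its summand $M(\tau,i)$ are representations of $(\hQ(\tau),\hS(\tau))$.

\begin{defi}
Let $V(\tau,i)_s=K$ if $s=i$, and $V(\tau,i)_s=0$ otherwise. The \emph{decorated arc representation} $\cM(\tau,i)$ is the reduced part of $\widehat\cM(\tau,i)=(\hQ(\tau),\hS(\tau),M(\tau,i),V(\tau,i))$.
\end{defi}

\section{Flip $\leftrightarrow$ mutation compatibility}\label{sec:flip}

We return to the flip of Section \ref{sec:qp}, with $i$ in minimal position with respect to both $\tau$ and $\sigma$. The symbols $a_k,b_k,c_k$ will also denote the maps $F$ of these corners, each computed in the triangulation to which it belongs.

\subsection{Effect of a flip on the common arcs}

Each of $\tau,\sigma$ gives a map for every corner of $\tau\cap\sigma$. At $v_k$ this map is $c_k$ or $b_{k+1}a_k$, and we call it $C_k$. Let $\Pi_k\colon X_{s_{k+1}}\to X_{s_k}$ be $z\,x_{v_k}$ times the composite along the other corners of $\tau\cap\sigma$ around $v_k$, or zero if $v_k$ is on the boundary. Some $C_{k'}$ may occur in this composite.

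A \emph{strand} is a component of $i$ in the quadrilateral. For sides or diagonals $s,s'$, let $T_{s',s}\colon X_s\to X_{s'}$ follow the strands from $s$ to $s'$ and kill the other points. In subscripts we write $k$ for $s_k$.

With $d=d_k$, the identities \eqref{eq:triangle} in the triangle of $c_k$ give
\begin{gather}
\begin{aligned}
a_{k+1}&=T_{d,k+1}-T_{d,k}\,\Pi_k,\\
b_k&=T_{k,d}-T_{k,k+1}\,\Pi_{k+1}b_{k+2},\\
c_k&=T_{k+1,k}-T_{k+1,d}\,a_{k-1}\Pi_{k-1},
\end{aligned}\label{eq:abc}\\
b_ka_{k+1}=-\Pi_k,\qquad c_kb_k=-\Pi_{k+1}b_{k+2}.\label{eq:rel}
\end{gather}

\begin{prop}\label{prop:common}
The triangulations $\tau$ and $\sigma$ give the same map for every corner of $\tau\cap\sigma$. In particular they give the same $\Pi_k$, and $c_k=C_k=b_{k+1}a_k$ for all $k$.
\end{prop}

\begin{proof}
In the triangulation that contains $c_k$, with $d=d_k$, \eqref{eq:abc} gives
\[
C_k=T_{k+1,k}-T_{k+1,d}\,(T_{d,k-1}-T_{d,k+2}\Pi_{k+2})\,\Pi_{k-1}.
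\]
In the other triangulation, with $d=d_{k+1}$, \eqref{eq:abc} and \eqref{eq:rel} give
\begin{align*}
C_k&=T_{k+1,d}\,a_k-T_{k+1,k+2}\,\Pi_{k+2}\,b_{k-1}a_k\\
&=T_{k+1,d}\,(T_{d,k}-T_{d,k-1}\Pi_{k-1})+T_{k+1,k+2}\,\Pi_{k+2}\Pi_{k-1}.
\end{align*}
Now $T_{s',d}T_{d,s}=T_{s',s}$ whenever $d$ separates $s$ from $s'$. So in both triangulations
\[
C_k=T_{k+1,k}-T_{k+1,k-1}\,\Pi_{k-1}+T_{k+1,k+2}\,\Pi_{k+2}\Pi_{k-1}.
\]
Take these four equations, together with the first equation of \eqref{eq:triangle} for each corner outside the quadrilateral. This system involves only the corners of $\tau\cap\sigma$, and it is the same for $\tau$ and $\sigma$. Every $\Pi$ carries a factor $z$, so the solution is unique.
\end{proof}

\subsection{Exactness and decorations}

\begin{lemma}\label{lem:exact}
For every $k$, the following sequence is exact at $z=1$:
\[
X_{d_k}\xrightarrow{\ \binom{b_k}{b_{k+2}}\ }X_{s_k}\oplus X_{s_{k+2}}\xrightarrow{\ (a_k\ \ -a_{k+2})\ }X_{d_{k+1}}.
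\]
\end{lemma}

\begin{proof}
At $z=0$ the sequence is a direct sum over the strands. A strand from $s_k$ to $s_{k+2}$ crosses both diagonals and contributes $K\to K^2\to K$. A strand with just one end on these sides crosses exactly one diagonal and contributes $K\to K\to0$ or $0\to K\to K$. All of these are exact, and the other strands contribute nothing to the middle term. By Lemma \ref{lem:grading} neither rank drops at $z=1$. It therefore suffices to prove that $E=a_kb_k-a_{k+2}b_{k+2}$ vanishes.

By Proposition \ref{prop:common} and \eqref{eq:rel},
\[
b_{k+1}E=c_kb_k+\Pi_{k+1}b_{k+2}=0,
\]
and likewise $b_{k+3}E=0$. Let $y$ be a point on $d_{k+1}$. If $y$ is the tail of a $b_{k+1}$- or $b_{k+3}$-segment, then (B) gives $y^\vee E=0$.

Otherwise (B) gives $y^\vee a_k=y^\vee m_{a_k}$. This is zero, or it equals $r^\vee$ for a point $r\in s_k$ on the strand through $y$. That strand does not reach $s_{k+1}$, so $r$ is not the tail of a $c_k$-segment, and $r^\vee b_k=r^\vee m_{b_k}$ by (B). The same holds with $k+2$ in place of $k$. Thus $y^\vee E$ equals its value at $z=0$, which is zero.
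\end{proof}

\begin{lemma}\label{lem:simple}
For $M(\tau,i)$ at the vertex $j$, the space $\ker\be/(\ker\be\cap\im\al)$ has dimension $1$ if $i=j'$, and is zero otherwise.
\end{lemma}

\begin{proof}
The case $i=j'$ is clear. Assume $i\ne j'$, so that no point on $j$ lies on two terminal pieces. We first work in $F(\tau,i)$, noting that an inclusion $\ker\be\subseteq\im\al$ passes to direct summands. If every point on $j$ is the head of a segment, then $\al$ is onto at $z=0$, hence at $z=1$. If every point on $j$ is a tail, then $\be$ is injective by (B). So suppose that $y_1$ is not a head and $y_2$ is not a tail. Then $y_1\neq y_2$.

Seen from either adjacent triangle, the points on $j$ come in the order: heads, ends of terminal pieces, tails. The two triangles give opposite directions along $j$. In the triangle in which $y_1$ precedes $y_2$, both points must lie on terminal pieces, and so must every point between them. There are only two terminal pieces. Hence $y_1,y_2$ are adjacent and $y_2$ is the only point on $j$ that is not a tail. By (B), $\ker\be\subseteq Ky_2$.

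In the other triangle, $y_2$ is the head of the outermost $\alpha$-segment for some corner $\alpha$, and $y_1$ is the tail of the outermost $f\alpha$-segment. If $\alpha$ is not modified, then $y_2\in\im\al$ and we are done. If $\alpha=\alpha_p$, then by Lemma \ref{lem:corners} the other ends of these two segments are the points nearest $p$ on the sides of $\gamma_p$. These are joined by the innermost segments along $P_p$. So $i$ is the loop around $p$ with $i_0=j'$, and $y_2=q''\in U$. Then $\be$ is injective on $U'\cong M(\tau,i)$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\tau$ and $\sigma$ be ideal triangulations without self-folded triangles, related by the flip of $j\in\tau$. For every arc $i$, the decorated representations $\mu_j(\cM(\tau,i))$ and $\cM(\sigma,i)$ are right-equivalent.
\end{thm}

\begin{proof}
Set $z=1$. On the arcs of $\tau\cap\sigma$, the decomposition $X=U\oplus U'$ is the same for both triangulations, and all our maps respect it by Lemma \ref{lem:split}. So \eqref{eq:rel}, Proposition \ref{prop:common} and Lemma \ref{lem:exact} remain valid on $U'$, that is, for $M=M(\tau,i)$ and $N=M(\sigma,i)$.

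At the vertex $j$ we have $M_\oin=M_{s_1}\oplus M_{s_3}$, $M_\oout=M_{s_0}\oplus M_{s_2}$, and
\[
\al=(a_1\ \ a_3),\qquad \be=\binom{b_0}{b_2},\qquad \ga=\begin{pmatrix}C_0&\Pi_1\\ \Pi_3&C_2\end{pmatrix}.
\]
Following \eqref{eq:rename}, define maps into and out of $N_{j'}$ by
\[
\al'=(-a_0\ \ a_2),\qquad \be'=\binom{b_1}{-b_3}.
\]
Then $\be'\al'=-\ga$ by Proposition \ref{prop:common} and \eqref{eq:rel}. Lemma \ref{lem:exact} with $k=0$ and $k=1$ gives $\ker\al'=\im\be$ and $\im\be'=\ker\al$. Lemma \ref{lem:simple}, applied to $\sigma$, gives the last hypothesis of Lemma \ref{lem:recognize}. So we may identify $(\overline M_j,\overline\al,\overline\be)$ with $(N_{j'},\al',\be')$.

By Proposition \ref{prop:common}, the arrows $c_1=[b_2a_1]$ and $c_3=[b_0a_3]$, and the arrows outside the quadrilateral, also act on $\widetilde\mu_j(\widehat\cM(\tau,i))$ as they do on $N$. The decoration is $V(\sigma,i)$ by Lemma \ref{lem:simple} applied to $\tau$. Lemma \ref{lem:qp} now shows that $\widetilde\mu_j(\widehat\cM(\tau,i))$ is right-equivalent to $\widehat\cM(\sigma,i)$ with a trivial QP added. Taking reduced parts finishes the proof.
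\end{proof}

\section{Comparison with detour matrices}\label{sec:detours}

Define a \emph{detour} along $\alpha_p$ recursively. It consists of a walk along $P_p$, each step of which is a segment or a detour, followed by one $\beta_p$-segment traversed backwards. Its weight is $-z\,x_p$ times the weights of the detours that are steps of its walk. Expanding \eqref{eq:system} shows that $F_{\alpha_p}-m_{\alpha_p}$ is the weighted sum of all detours along $\alpha_p$.

In \cite[Section 4.1]{LF2}, the walk of a $1$-detour consists of segments, and the walk of an $(n+1)$-detour consists of an $n$-detour followed by segments. These walks use only cut corners, so the punctures they circle are surrounded. An $n$-detour thus is a detour in our sense. Its weight is $(-z)^nx_p^{\lfloor(n+1)/2\rfloor}x_q^{\lfloor n/2\rfloor}$, where $p,q$ are the ends of the arc on which it starts, and at $z=1$ this is the corresponding entry of the detour matrix. For a loop around a once-punctured monogon, \cite[Section 4.2]{LF2} stops the loop at $q''$ and then factors out this point, which amounts to passing to $X/U$.

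The representation of $\hQ(\tau)$ defined in \cite{LF2}, which we denote by $L(\tau,i)$, is therefore obtained from $M(\tau,i)$ by keeping only those detours in which, at every level of the recursion, all steps after the first are segments. In \cite{LF2} the walk is also described as closing up to a simple curve around the puncture. We do not treat this as a further restriction. If it is read as one, it can only delete terms, and the proof of part (a) below is unaffected.

\begin{prop}\label{prop:compare}
We have $L(\tau,i)=M(\tau,i)$ under either of the following hypotheses:
\begin{itemize}
\item[(a)] $L(\tau,i)$ is annihilated by the cyclic derivatives of $\hS(\tau)$;
\item[(b)] no arc of $\tau$ joins a puncture of valency $2$ to a puncture of valency $3$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Work on $X/U$ and keep the variable $z$ in the weights. The matrices $L_\gamma$ satisfy \eqref{eq:homog}, so each entry of $L_{\beta_p}L_{\alpha_p}+z\,x_pL_{P_p}$ is a multiple of a single power of $z$. It vanishes at $z=1$, hence identically. Now $L_{\beta_p}=m_{\beta_p}$, and $L_{\alpha_p}-m_{\alpha_p}$ takes values in the span of the tails of $\beta_p$-segments. Multiplying by $m_{\beta_p}^\tr$ shows that $L$ solves the system induced by \eqref{eq:system} on $X/U$. That system has only one solution.

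(b) Suppose that some detour, along $\alpha_p$ say, has a detour as a step other than the first. Choose one of least degree in $z$. A detour starts at a point that is a tail in both adjacent triangles, so it cannot follow a segment. Hence our walk begins with two detours $r\to e\to e'$, along $\alpha_q$ and $\alpha_u$ say, and $\val p\ge3$. The walk $A$ of the first ends at $y=m_{\beta_q}e$. The walk $B$ of the second begins with the segment $e\to y$. By minimality, in $A$, $B$ and the walks nested in them, only first steps can be detours. We use repeatedly that a step along a corner $\delta$ is a detour if it ends where a step along $f\delta$ starts.

Suppose $\val u\ge3$. Then $B$ continues from $y$, so the last step of $A$ is a detour and $\val q=2$. This step runs along $\alpha_p$, and its own walk ends at $m_{\beta_p}y$, which is the next point of $B$. If $B$ continued further, the same argument would give $\val p=2$. So $\val u=3$. But $q$ and $u$ are the ends of $h(\beta_q)$, contrary to (b).

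Suppose $\val u=2$. Then the last step of $A$ is the $\beta_u$-segment $e'\to y$. We have $\val q\geq3$, since otherwise two triangles would form a sphere with three punctures. As $p$ and $u$ are the ends of $h(\alpha_q)$, (b) gives $\val p\ge4$, so our walk continues from $e'$. The step of $A$ arriving at $e'$ is then a detour, whence $\val q=3$. This again contradicts (b).
\end{proof}

Hypothesis (a) is what \cite{LF2} requires in order to regard $L(\tau,i)$ as a QP-representation and pass to its reduced part. It is asserted for all $\tau$ and $i$ in \cite[Proposition 5.3]{LF2}, but it can fail.

\begin{ex}\label{ex}
Triangulate a digon with three punctures by arcs $1,\dots,8$, so that the triangles, with sides listed clockwise, are
\[
(2,1,5),\quad(4,1,3),\quad(4,3,2),\quad(5,6,8),\quad(6,7,\partial),\quad(7,8,\partial).
\]
Here $\partial$ stands for a boundary segment. Write $\gamma_{st}$ for the corner $s\to t$. Let $p,u,q$ be the vertices of $\gamma_{21},\gamma_{43},\gamma_{41}$; they are the punctures, of valencies $3,2,8$. Let $i$ join the two boundary points, crossing
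\[
6,\ 5,\ 2,\ 3,\ 1,\ 5,\ 6,\ 7,\ 8,\ 5,\ 2,\ 4,\ 3,\ 2,\ 5
\]
at points $y_1,\dots,y_{15}$. It is simple when the points are placed in the order $y_6,y_2,y_{15},y_{10}$ on arc $5$, $y_3,y_{14},y_{11}$ on arc $2$, $y_4,y_{13}$ on arc $3$, and $y_7,y_1$ on arc $6$. There are three $1$-detours and one $2$-detour, and in $L(\tau,i)$ they give
\[
\gamma_{13}\,y_5=y_4-x_qy_{13},\qquad
\gamma_{32}\,y_{13}=y_{14}-x_uy_{11},\qquad
\gamma_{15}\,y_5=y_6-x_py_2+x_px_qy_{15}.
\]
The cyclic derivative with respect to $\gamma_{21}$ therefore does not vanish:
\[
(\gamma_{52}\gamma_{15}+x_p\gamma_{32}\gamma_{13})\,y_5=x_px_qx_u\,y_{11}.
\]
None of the arrows in this relation lies on a $2$-cycle, so reduction does not remove the problem. In $M(\tau,i)$, the vector $\gamma_{15}\,y_5$ has the additional term $-x_px_qx_u\,y_{10}$, which restores the relation.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin and P.-G. Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory 4 (2010), 201--229.

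\bibitem{CCS} P. Caldero, F. Chapoton and R. Schiffler, \emph{Quivers with relations arising from clusters ($A_n$ case)}, Trans. Amer. Math. Soc. 358 (2006), 1347--1364.

\bibitem{Dem} L. Demonet, \emph{Algebras of partial triangulations}, arXiv:1602.01592.

\bibitem{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008), 59--119.

\bibitem{Dom} S. Dom\'inguez, \emph{Arc representations}, arXiv:1709.09521.

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018), no. 1223.

\bibitem{GLS} C. Geiss, D. Labardini-Fragoso and J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016), 364--452.

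\bibitem{GLW} C. Geiss, D. Labardini-Fragoso and J. Wilson, \emph{Laminations of punctured surfaces as $\tau$-regular irreducible components}, arXiv:2308.00792.

\bibitem{LF1} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces}, Proc. London Math. Soc. 98 (2009), 797--839.

\bibitem{LF2} D. Labardini-Fragoso, \emph{Quivers with potentials associated to triangulated surfaces, Part II: Arc representations}, arXiv:0909.4100.

\bibitem{QZ} Y. Qiu and Y. Zhou, \emph{Cluster categories for marked surfaces: punctured case}, Compos. Math. 153 (2017), 1779--1819.

\end{thebibliography}

\end{document}
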